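\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ox}{\overline x}
\newcommand{\oK}{\overline K}
\newcommand{\uK}{\underline K}
\newcommand{\oL}{\overline L}
\newcommand{\uL}{\underline L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Concave Hamilton-Jacobi equations with constraint:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the equation $\p_tu=|\nabla u|^2+R(x,I(t))$, in which the function $I$ is unknown and must be such that $\max_xu(t,x)=0$ at all times. Mirrahimi and Roquejoffre proved that, for uniformly concave data, there is exactly one solution and that it is classical. We give a short, self-contained proof of their theorem.

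\noindent The proof rests on one inequality for a pair of characteristics. It shows that characteristics do not cross, that $u$ is uniformly concave, and that the maximum point of $u$ depends on the past of $I$ in a Lipschitz way. The function $I$ is then the fixed point of a single contraction on the whole half-line.
\end{abstract}

\noindent{\bf AMS Class. No:} 35A02, 35F21, 35Q92.

\section{Introduction}

\subsection{The problem and earlier work}

Given $u_0$, $R$ and $I_0>0$, we look for a pair $(u,I)$ such that
\begin{equation}\label{HJ}
\begin{cases}
\p_tu=|\nabla u|^2+R(x,I(t)) & (t>0,\ x\in\R^d),\\
\max_xu(t,x)=0 & (t\ge0),\\
u(0,\cdot)=u_0,\quad I(0)=I_0.
\end{cases}
\end{equation}
No equation is prescribed for $I$: it is determined by the constraint on the second line.

Solutions were first obtained by vanishing viscosity, by Perthame and Barles \cite{PB} and by Barles, Mirrahimi and Perthame \cite{BMP}. Lorz, Mirrahimi and Perthame \cite{LMP} introduced the concave setting, in which $u$ is regular and has a single maximum point $\ox(t)$. In that setting Mirrahimi and Roquejoffre \cite{MR} proved existence, uniqueness and regularity; this is the theorem that we prove again here. They study $u$ through its variational representation, and then apply a fixed point argument to the differential equation for $\ox$. That equation contains $D^2u$. They therefore need a global bound on $D^3u$, then stability estimates for $u$, $\nabla u$ and $D^2u$ with respect to $I$. The resulting contraction holds for short times and has to be restarted.

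Later work removed concavity. Kim \cite{Kim1,Kim2} constructed solutions as limits of a relaxed problem and proved uniqueness for special classes of $R$. Calvez and Lam \cite{CL} proved uniqueness for general convex Hamiltonians, among functions $I$ of bounded variation, by means of $BV$ estimates on optimal trajectories. Their theorem does not deal with existence or regularity, and its class does not contain all continuous $I$.

Our observation is that the fixed point argument need not go through the differential equation for $\ox$. The point $\ox(t)$ is the position of the characteristic whose momentum vanishes at time $t$, and two such characteristics can be compared directly (Lemma \ref{lem:key}). The same comparison constructs $u$. We thus need no variational formula, no approximation, no $BV$ estimate, no stability estimate for $D^2u$ and no restarting. Concavity is essential to the argument, which says nothing about the more general problems of \cite{CL}.

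\subsection{Motivation}

Problem \eqref{HJ} goes back to Diekmann, Jabin, Mischler and Perthame \cite{DJMP}. A population structured by a trait $x$, with rare or small mutations and one shared resource, may be described by
\[
\e\,\p_tn_\e=\e^2\Delta n_\e+n_\e R(x,I_\e(t)),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx,
\]
where $\psi$ is a positive weight. As $\e\to0$, the pair $(\e\log n_\e,I_\e)$ converges along subsequences to a solution of \eqref{HJ}, and $\ox(t)$ is the dominant trait; see \cite{PB,BMP,LMP}. Uniqueness for \eqref{HJ} is what identifies the limit.

\subsection{Assumptions}\label{sec:ass}

The following assumptions are a subset of those of \cite{MR}. All the constants are positive. Inequalities between symmetric matrices are those of quadratic forms, and a scalar stands for the corresponding multiple of the identity. The symbols $\nabla$ and $D^2$ refer to the variable $x$.

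\begin{itemize}
\item {\bf The growth rate.} The function $R$ is smooth, and
\begin{gather}
\max_xR(x,I_M)=0,\qquad \p_IR\le-\oK_2,\label{R1}\\
-2\uK_1\le D^2R\le-2\oK_1,\qquad|\p_I\nabla R|\le K_3\qquad\text{for }0\le I\le I_M.\label{R2}
\end{gather}
\item {\bf The initial data.} We have
\begin{gather}
u_0\in W^{3,\infty}_\loc(\R^d),\qquad D^2u_0\le-2\oL_1,\label{U1}\\
\max_xu_0(x)=u_0(\ox_0)=0,\qquad R(\ox_0,I_0)=0.\label{U2}
\end{gather}
\item {\bf The source term of the unconstrained problem.} We shall also use functions $r(t,x)$ on $[0,T)\times\R^d$, with $0<T\le+\infty$, such that
\begin{equation}\label{r}
r,\ \nabla r,\ D^2r,\ D^3r\ \text{ are continuous},\qquad-2\uK_1\le D^2r\le-2\oK_1.
\end{equation}
This holds for $r(t,x)=R(x,I(t))$ whenever $I$ is continuous with values in $[0,I_M]$.
\end{itemize}
Throughout the paper we set
\[
\lambda=\min\Big(2\oL_1,\sqrt{\oK_1/2}\Big).
\]
A continuous function $v$ is a viscosity solution of $\p_tv=|\nabla v|^2+r$ if, for each $C^1$ function $\phi$, we have $\p_t\phi\le|\nabla\phi|^2+r$ at the local maxima of $v-\phi$ in $\{t>0\}$, and the reverse inequality at the local minima. As in \cite{MR}, a solution of \eqref{HJ} is a pair of continuous functions $(u,I)$, the first equation being understood in this sense.

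\subsection{Results and outline}

We begin with the problem without constraint,
\begin{equation}\label{CP}
\p_tu=|\nabla u|^2+r(t,x)\quad(0<t<T,\ x\in\R^d),\qquad u(0,\cdot)=u_0.
\end{equation}

\begin{theorem}\label{thm:cauchy}
Assume \eqref{U1} and \eqref{r}. Problem \eqref{CP} has exactly one viscosity solution $u$ that is bounded from above on $[0,\tau]\times\R^d$ for every $\tau<T$. The functions $u$ and $\nabla u$ are $C^1$ on $[0,T)\times\R^d$, we have $D^2u\le-\lambda$, and $u\in L^\infty_\loc\big([0,T);W^{3,\infty}_\loc(\R^d)\big)$.
\end{theorem}

The next statement is the main theorem of \cite{MR}.

\begin{theorem}\label{thm:main}
Assume \eqref{R1}--\eqref{U2}. Problem \eqref{HJ} has exactly one solution $(u,I)$. It is classical, and
\[
u\in L^\infty_\loc\big(\R^+;W^{3,\infty}_\loc(\R^d)\big)\cap W^{1,\infty}_\loc\big(\R^+;L^\infty_\loc(\R^d)\big),\qquad I\in W^{1,\infty}(\R^+).
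\]
Moreover $I$ is $C^1$ and nondecreasing, with values in $[I_0,I_M]$.
\end{theorem}

The only outside results that we use are the Cauchy-Lipschitz theorem with differentiable dependence on the data, the inverse and implicit function theorems, and the Banach fixed point theorem. Several ideas are borrowed. The relation $R(\ox,I)=0$ and the equation for $\ox$ come from \cite{DJMP,LMP}. Eliminating $I$ through that relation in a fixed point argument, and using the monotonicity of $I$ to obtain a global solution, come from \cite{MR}. Differentiating the product of the position and momentum differences, as in Lemma \ref{lem:key}, is the monotonicity method for forward-backward systems; see Hu and Peng \cite{HP} and, for mean field games, M\'esz\'aros and Mou \cite{MM}. The method of characteristics \cite{Evans}, comparison with barriers \cite{Barles} and Bielecki's exponentially weighted norm are classical.

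Section \ref{sec:cauchy} contains the basic inequality and the proof of Theorem \ref{thm:cauchy}. Section \ref{sec:red} turns the constraint into a fixed point equation for $I$, which is solved in Section \ref{sec:proof}. Section \ref{sec:bounds} is not needed for the two theorems; it recovers the explicit bounds on $D^2u$ and $D^3u$ that are also proved in \cite{MR}.

\section{The problem without constraint}\label{sec:cauchy}

The characteristic of \eqref{CP} issued from $y\in\R^d$ is the solution $(X,P)(t,y)$ of
\begin{equation}\label{char}
\dot X=-2P,\qquad\dot P=\nabla r(t,X),\qquad X(0,y)=y,\qquad P(0,y)=\nabla u_0(y).
\end{equation}
By \eqref{r}, the vector field is globally Lipschitz and $C^2$ in $(X,P)$. Its flow is therefore defined on all of $[0,T)$, and is twice differentiable in the initial point, with derivatives continuous in all variables. In view of \eqref{U1}, the map $(X,P)$ is $C^1$ in $(t,y)$, and $D_y(X,P)$ solves the linearised system and is locally Lipschitz in $y$, locally uniformly in $t$.

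\begin{lemma}\label{lem:key}
Let $r_1,r_2$ satisfy \eqref{r} and $|\nabla r_1(t,x)-\nabla r_2(t,x)|\le h(t)$, with $h$ continuous. For $i=1,2$, let $(X_i,P_i)$ be the characteristic for $r_i$ issued from any point $y_i$. Then $\xi=X_1-X_2$ and $\eta=P_1-P_2$ satisfy
\begin{equation}\label{key}
\xi(t)\cdot\eta(t)+\lambda|\xi(t)|^2\le\frac1{4\oK_1}\int_0^th(s)^2\,ds\qquad(0\le t<T).
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$ the left side is nonpositive, because $D^2u_0\le-\lambda$. We have $\dot\xi=-2\eta$ and, by the concavity of $r_1$, $\xi\cdot\dot\eta\le-2\oK_1|\xi|^2+h|\xi|$. Since $2\lambda^2\le\oK_1$,
\[
\frac d{dt}\big(\xi\cdot\eta+\lambda|\xi|^2\big)=-2|\eta+\lambda\xi|^2+2\lambda^2|\xi|^2+\xi\cdot\dot\eta\le-\oK_1|\xi|^2+h|\xi|\le\frac{h^2}{4\oK_1}.\qedhere
\]
\end{proof}

We now prove Theorem \ref{thm:cauchy}.

\step{Existence.} Take $r_1=r_2=r$ and $h=0$ in \eqref{key}. Then $\frac d{dt}|\xi|^2=-4\xi\cdot\eta\ge0$, so that
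\begin{equation}\label{expand}
|X(t,y_1)-X(t,y_2)|\ge|X(s,y_1)-X(s,y_2)|\ge|y_1-y_2|\qquad(0\le s\le t).
\end{equation}
Hence $X(t,\cdot)$ is injective, its differential is invertible, and its range is both open and closed. It is thus a diffeomorphism of $\R^d$, and its inverse $Y(t,\cdot)$ is $C^1$ in $(t,x)$. Define a $C^1$ function $u$ by
\begin{equation}\label{defu}
u(t,X(t,y))=Z(t,y):=u_0(y)+\int_0^t\big(r(s,X(s,y))-|P(s,y)|^2\big)\,ds.
\end{equation}
The quantities $\p_{y_j}Z$ and $P\cdot\p_{y_j}X$ agree at $t=0$, and both have time derivative $\nabla r\cdot\p_{y_j}X-2P\cdot\p_{y_j}P$. They are therefore equal. As $D_yX$ is invertible, this means that
\begin{equation}\label{grad}
\nabla u(t,X(t,y))=P(t,y).
\end{equation}
The time derivative of \eqref{defu} now reads $\p_tu-2|\nabla u|^2=r-|\nabla u|^2$. So $u$ is a classical solution of \eqref{CP}, and in particular a viscosity solution.

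\step{Regularity and concavity.} By \eqref{grad}, $\nabla u(t,x)=P(t,Y(t,x))$ is $C^1$. Its differential $D^2u=D_yP\,(D_yX)^{-1}$, the right side being evaluated at $(t,Y(t,x))$, is locally Lipschitz in $x$, locally uniformly in $t$. This is the $W^{3,\infty}_\loc$ regularity. With $h=0$, \eqref{key} and \eqref{grad} give
\[
(x_1-x_2)\cdot\big(\nabla u(t,x_1)-\nabla u(t,x_2)\big)\le-\lambda|x_1-x_2|^2\qquad(x_1,x_2\in\R^d),
\]
that is, $D^2u\le-\lambda$. Uniform concavity implies that $u$, like $r$, is bounded from above on $[0,\tau]\times\R^d$ for $\tau<T$.

\step{Uniqueness.} Let $v$ be a viscosity solution as in the theorem, and fix $\tau\in(0,T)$ and $\e>0$. We enclose $v$ between two $C^1$ barriers built from $u$.

(i) {\it Proof that $v\le u$.} Let $V=\sqrt{1+|x|^2}+ct$, with $c$ so large that $\p_tV\ge|\nabla V|^2+r$ on $[0,\tau]\times\R^d$. Set
\[
w=\log\big(e^u+\e e^V\big)+\frac\e{\tau-t},\qquad\theta=\frac{e^u}{e^u+\e e^V}\in(0,1).
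\]
Since $\nabla w=\theta\nabla u+(1-\theta)\nabla V$ and $|\cdot|^2$ is convex,
\[
\p_tw>\theta\,\p_tu+(1-\theta)\,\p_tV\ge\theta|\nabla u|^2+(1-\theta)|\nabla V|^2+r\ge|\nabla w|^2+r.
\]
So $v-w$ has no local maximum with $0<t<\tau$. But $v$ is bounded from above and $w\ge\log\e+V+\e/(\tau-t)$, so $v-w$ attains its maximum over $[0,\tau)\times\R^d$. This happens at $t=0$, where $v<w$. Letting $\e\to0$ gives $v\le u$ for $t<\tau$.

(ii) {\it Proof that $v\ge u$.} Fix $y$ and write $\gamma(t)=X(t,y)$, $z=x-\gamma(t)$. Let $k$ be the maximum of $|u-v|$ on the tube $\{0\le t\le\tau,\ |z|\le1\}$, and set
\[
w=u-k|z|^2-\frac\e{\tau-t}.
\]
Since $\dot\gamma=-2\nabla u(t,\gamma)$ and $u(t,\cdot)$ is concave,
\[
\p_tw-|\nabla w|^2-r=4k\,z\cdot\big(\nabla u(t,x)-\nabla u(t,\gamma)\big)-4k^2|z|^2-\frac\e{(\tau-t)^2}<0.
\]
So $v-w$ has no local minimum inside the tube. It is positive for $t=0$ and for $|z|=1$, and tends to $+\infty$ as $t\to\tau$. Hence it is positive throughout. Taking $z=0$ and letting $\e\to0$ gives $v\ge u$ along $\gamma$, for $t<\tau$. These curves fill $[0,\tau)\times\R^d$ and $\tau$ is arbitrary, so Theorem \ref{thm:cauchy} is proved. \qed

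\section{Reduction of the constraint to an equation for $I$}\label{sec:red}

For $0<T\le+\infty$, let $\mathcal A_T=C\big([0,T);[0,I_M]\big)$. Given $I\in\mathcal A_T$, we denote by $u_I$ the solution of \eqref{CP} with $r(t,x)=R(x,I(t))$. By uniform concavity $u_I(t,\cdot)$ has a single maximum point $\ox_I(t)$, and $\ox_I(0)=\ox_0$.

\begin{lemma}\label{lem:max}
For $I\in\mathcal A_T$, the curve $\ox_I$ is $C^1$, and
\begin{equation}\label{canon}
\frac d{dt}\max_xu_I(t,x)=R(\ox_I,I),\qquad\dot\ox_I=\big(-D^2u_I(t,\ox_I)\big)^{-1}\nabla R(\ox_I,I).
\end{equation}
For $I_1,I_2\in\mathcal A_T$,
\begin{equation}\label{stab}
|\ox_{I_1}(t)-\ox_{I_2}(t)|^2\le\frac{K_3^2}{4\lambda\oK_1}\int_0^t|I_1(s)-I_2(s)|^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The implicit function theorem applies to $\nabla u_I(t,\ox_I)=0$ and shows that $\ox_I$ is $C^1$. The time derivative of \eqref{grad} is $\p_t\nabla u_I=2D^2u_I\nabla u_I+\nabla R$. At the point $\ox_I$ we thus have $\p_tu_I=R$ and $\p_t\nabla u_I=\nabla R$, which yields \eqref{canon}.

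Now fix $t$ and, for $i=1,2$, take the characteristic of $u_{I_i}$ that reaches $\ox_{I_i}(t)$ at time $t$. By \eqref{grad}, both momenta vanish at that time. So $\eta(t)=0$, and \eqref{stab} is \eqref{key} with $h=K_3|I_1-I_2|$.
\end{proof}

By \eqref{canon} and \eqref{U2}, the constraint holds for $u_I$ if and only if $R(\ox_I,I)\equiv0$. Let us solve this relation for $I$. The set $\Omega=\{x:R(x,0)>0\}$ is open, convex and bounded; let $M$ be the maximum of $|\nabla R|$ on $\overline\Omega\times[0,I_M]$. By \eqref{R1}, for $x\in\Omega$ the function $R(x,\cdot)$ has a single zero $J(x)$, and $0<J(x)\le I_M$. We set $J=0$ outside $\Omega$. Then
\begin{equation}\label{J}
\text{for }I>0,\qquad R(x,I)=0\iff I=J(x).
\end{equation}
In particular $J(\ox_0)=I_0$. In $\Omega$, the function $J$ is smooth with $\nabla J=\nabla R/|\p_IR|$, and $J\le R(\cdot,0)/\oK_2$. It is therefore continuous across $\p\Omega$, and Lipschitz on $\R^d$ with constant $M/\oK_2$.

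\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The contraction}

Define $\Phi:\mathcal A_T\to\mathcal A_T$ by $\Phi(I)(t)=J(\ox_I(t))$. By \eqref{stab},
\begin{equation}\label{volt}
|\Phi(I_1)(t)-\Phi(I_2)(t)|^2\le C\int_0^t|I_1(s)-I_2(s)|^2\,ds,\qquad C=\frac{M^2K_3^2}{4\lambda\oK_1\oK_2^2}.
\end{equation}
The set $\mathcal A_T$ is complete for the norm $\|I\|=\sup_{t<T}e^{-Ct}|I(t)|$, and the right side of \eqref{volt} is at most $\frac12e^{2Ct}\|I_1-I_2\|^2$. So $\Phi$ is a contraction with ratio $1/\sqrt2$. For every $T\le+\infty$, it has exactly one fixed point in $\mathcal A_T$.

\subsection{Existence and regularity}

Let $I$ be the fixed point in $\mathcal A_\infty$, and let $u=u_I$, $\ox=\ox_I$. We have $I(0)=J(\ox_0)=I_0>0$. As long as $I>0$, the point $\ox$ lies in $\Omega$, so that $I=J(\ox)$ is $C^1$ and, by \eqref{canon},
\[
0\le\dot I=\frac{\nabla R\cdot(-D^2u)^{-1}\nabla R}{|\p_IR|}\le\frac{M^2}{\lambda\oK_2}.
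\]
Hence $I$ stays above $I_0$, and these bounds hold for all $t\ge0$. In particular $I\in W^{1,\infty}(\R^+)$. By \eqref{J} we have $R(\ox,I)\equiv0$, so the constraint is satisfied and $(u,I)$ solves \eqref{HJ}. The regularity of $u$ is that of Theorem \ref{thm:cauchy}.

\subsection{Uniqueness}

Let $(v,H)$ be any solution of \eqref{HJ}. For $t>0$, choose $x$ with $v(t,x)=0$. Since $v\le0$ everywhere, the test function $\phi=0$ gives $R(x,H(t))\ge0$, so $H(t)\le I_M$ by \eqref{R1}. Let $[0,T)$ be the largest interval on which $H>0$; then $H\in\mathcal A_T$.

On that interval $v=u_H$ by Theorem \ref{thm:cauchy}. The constraint gives $R(\ox_H,H)=0$, and so $H=\Phi(H)$ by \eqref{J}. The restriction of $I$ to $[0,T)$ is also a fixed point of $\Phi$. Hence $H=I\ge I_0$ on $[0,T)$, which forces $T=+\infty$ because $H$ is continuous. Thus $(v,H)=(u,I)$, and Theorem \ref{thm:main} is proved. \qed

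\medskip
\noindent{\bf Remark.} {\it The construction comes with an error bound. Starting from any element of $\mathcal A_\infty$, the iterates $I^{(n+1)}=\Phi(I^{(n)})$ satisfy $|I^{(n)}(t)-I(t)|^2\le I_M^2(Ct)^n/n!$, by induction from \eqref{volt}.}

\section{Explicit bounds on the derivatives}\label{sec:bounds}

Under further assumptions made in \cite{MR}, the derivatives of $u$ satisfy the global bounds stated there. The Riccati equation below is the matrix form of the computation used in \cite{MR} for semi-convexity. It gives a bound on $D^3u$ that does not depend on time.

\begin{proposition}
In Theorem \ref{thm:cauchy}, assume also that $D^2u_0\ge-2\uL_1$, and that $D^2u_0$ and $D^2r(t,\cdot)$ are Lipschitz, for the operator norm, with constants $L_3$ and $K_4$. Then
\[
-\max\Big(2\uL_1,\sqrt{\uK_1}\Big)\le D^2u\le-\min\Big(2\oL_1,\sqrt{\oK_1}\Big),
\]
and $D^2u(t,\cdot)$ is Lipschitz with constant $L_3+K_4/(4\lambda)$ for every $t$.
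\end{proposition}

\begin{proof}
By the linearisation of \eqref{char}, the matrix $Q(t)=-D^2u(t,X(t,y))=-D_yP\,(D_yX)^{-1}$ solves $\dot Q=A-2Q^2$, with $A=-D^2r(t,X(t,y))$. Let $(Q_1,A_1)$ and $(Q_2,A_2)$ be two pairs of symmetric matrices related by this equation, and put $N=Q_1-Q_2$, $B=Q_1+Q_2$. Then $\dot N=A_1-A_2-BN-NB$. If $S(t,s)$ is the resolvent of $\dot z=-Bz$, we obtain
\begin{equation}\label{ric}
N(t)=S(t,0)N(0)S(t,0)^{\top}+\int_0^tS(t,s)(A_1-A_2)(s)S(t,s)^{\top}ds.
\end{equation}
So $N(t)\ge0$ as soon as $N(0)\ge0$ and $A_1\ge A_2$. Comparing $(Q,A)$ with the constant pairs $(\mu,2\mu^2)$, for $\mu=\min(2\oL_1,\oK_1^{1/2})$ and $\mu=\max(2\uL_1,\uK_1^{1/2})$, gives the bounds on $D^2u$.

Next, let $Q_1,Q_2$ correspond to two characteristics $X_1,X_2$. Then $B\ge2\lambda$, so $\|S(t,s)\|\le e^{-2\lambda(t-s)}$. By \eqref{ric} and \eqref{expand}, $\|N(t)\|\le\big(L_3+K_4/(4\lambda)\big)|X_1(t)-X_2(t)|$.
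\end{proof}

\end{document}
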